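\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Exact Small Ball Asymptotics for the Stochastic Wave Equation\\ Driven by a Colored Noise}
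\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_t^2u=-(-\Delta)^{\alpha/2}u+\sigma(u)\dot F$ on the torus $\T^d$, $d\ge2$, with zero initial data. Here $\alpha\in(1,2]$, and $\dot F$ is white in time with a Riesz-type spatial covariance of order $\beta\in(0,\alpha)$. We prove that
\[
\log P\Big(\sup_{[0,T]\times\T^d}|u|\le\eps\Big)\sim-\mathcal K\Big(\frac{\sigma(0)^2\,T\log(1/\eps)}{\eps^2}\Big)^{\frac d{\alpha-\beta}}\qquad(\eps\downarrow0),
\]
and we identify $\mathcal K$ through an eigenvalue problem on an interval. The result holds for additive noise in every dimension $d\ge2$, and for multiplicative noise in the case of the classical wave equation in dimension two. The main tool is a sharp variance bound for a Gaussian measure conditioned on many slabs, proved by stochastic localization.
\end{abstract}

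\section{Introduction}

The probability that a random field stays uniformly close to zero is the quantitative form of a support theorem, and it is the main input to laws of the iterated logarithm of Chung's type. For parabolic stochastic partial differential equations (SPDEs) this probability has been studied intensively in recent years. Much less is known for hyperbolic equations.

We consider the stochastic wave equation
\begin{equation}\label{SWE}
\partial_t^2u(t,x)=-(-\Delta)^{\alpha/2}u(t,x)+\sigma(u(t,x))\dot F(t,x),\qquad u(0,\cdot)=\partial_tu(0,\cdot)=0,
\end{equation}
on $\T^d=\R^d/\Z^d$, where $d\ge2$ and $1<\alpha\le2$. The centered Gaussian noise $\dot F$ has covariance $\delta_0(t-s)\Lambda(x-y)$, where
\begin{equation}\label{noise}
\Lambda(x)=\sum_{n\in\Z^d}\lambda(n)e^{2\pi in\cdot x},\qquad \lambda(0)=c_1,\qquad\lambda(n)=c_2|n|^{\beta-d}\quad(n\ne0),
\end{equation}
with $c_1,c_2>0$ and $0<\beta<\alpha$. This is the periodic Riesz kernel, and $|\Lambda(x)|\le C|x|^{-\beta}$. The operator and the noise are those used by Chen \cite{C25} for the fractional heat equation. We use two assumptions on $\sigma:\R\to\R$.

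\begin{hypothesis}\label{H1}
The function $\sigma$ is Lipschitz continuous and $\sigma(0)\neq0$.
\end{hypothesis}

\begin{hypothesis}\label{H2}
There are $b\in\R$ and $\kappa>0$ such that $\sigma(v)=\sigma(0)+bv+O(|v|^{1+\kappa})$ as $v\to0$.
\end{hypothesis}

Put $\omega_n=(2\pi|n|)^{\alpha/2}$. The wave kernel $G_t$ has Fourier coefficients $\sin(\omega_nt)/\omega_n$, read as $t$ when $n=0$. We write
\[
G\varphi(t,x)=\int_0^t\!\!\int_{\T^d}G_{t-s}(x-y)\varphi(s,y)\,dy\,ds,\qquad
G[g\,dF](t,x)=\int_0^t\!\!\int_{\T^d}G_{t-s}(x-y)g(s,y)F(ds\,dy).
\]
A \emph{mild solution} of \eqref{SWE} is an adapted, square integrable field with $u=G[\sigma(u)\,dF]$; see \cite{Da,Wa}. When $\sigma$ is constant, $u$ is a continuous Gaussian field in every dimension. When $d=\alpha=2$ and $\sigma$ is Lipschitz, there is a unique solution and it is continuous. This is proved on $\R^2$ in \cite{DF,MS}, and on $\T^2$ it follows from Lemma \ref{conv} below by the same Picard iteration.

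We refer to \cite{LS} for a survey of small ball problems. For a Gaussian field, a general entropy bound estimates $-\log P(\sup|X|\le\eps)$ from above by the number of $\eps$-balls, in the canonical metric, that cover the parameter set. Strong local nondeterminism gives the converse. Without that property the problem can be very hard. For the Brownian sheet, Talagrand \cite{Ta} found the rate $\eps^{-2}\log^3(1/\eps)$ with two parameters, and the rate with more parameters was obtained only recently by Bilyk, Neumayer and Ullrich \cite{BNU}.

For the stochastic heat equation with multiplicative white noise, Athreya, Joseph and Mueller \cite{AJM} obtained the rate $\eps^{-6}$ when the Lipschitz constant of $\sigma$ is small. They singled out the existence of a limiting constant as an important and difficult question. Related results appear in \cite{FJK,Han,KKM}. Chen \cite{C24,C25} treated colored noise, with bounds that in general do not match. Hu and Lee \cite{HL} proved matching bounds for a linear heat equation with colored noise. All of these estimates on space-time domains rely on the fact that each small parabolic box carries fresh randomness.

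Waves do not have this property, because they carry their fluctuations with them. The linear equation satisfies only a weaker, integral form of local nondeterminism \cite{LX}. Martin \cite{Ma} adapted Talagrand's argument to the wave equation in one space dimension, with white noise and a deterministic noise coefficient. Chen, Lee and Xia \cite{CLX} estimate small ball probabilities at a fixed time, or at a fixed point, for a class of linear time-fractional equations. To our knowledge, the space-time small ball rate of a wave equation was not known in any dimension $d\ge2$, even for additive noise, and it was not known in any dimension for multiplicative noise. We determine both the rate and the constant.

\section{Main Result}

Fix $T>0$. Let $\D=[0,T]\times\T^d$, and let $\|\cdot\|$ be the supremum norm on $\D$. Set
\[
H=\frac{\alpha-\beta}2\in(0,1),\qquad p=d+2H,\qquad\gamma=\frac dp\in\Big(\frac12,1\Big).
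\]
For a finite measure $\nu$ on a bounded interval of $\R_+$, let $K_\nu$ be the operator on $L^2(\nu)$ with kernel $s\wedge t$. Define
\[
\Theta=\sup\big\{\Tr K_\nu^{\gamma}:\ \nu\text{ is a probability measure on }[0,1]\big\}.
\]
Taking $\nu=\delta_1$ shows that $\Theta\ge1$, and the proof of Lemma \ref{det} shows that $\Theta<\infty$. With $|B_d|$ the volume of the unit ball of $\R^d$, put
\[
\mathcal K=(1-\gamma)\Big(\frac{\pi|B_d|\Theta}{\sin\pi\gamma}\Big)^{\frac1{1-\gamma}}\Big(\frac{c_2\,\alpha\gamma}{(2\pi)^\alpha(\alpha-\beta)}\Big)^{\frac\gamma{1-\gamma}}.
\]

\begin{theorem}\label{thm}
Let $u$ be the solution of \eqref{SWE}, with $0<\beta<\alpha$. Suppose that either
\begin{enumerate}
\item[(a)] $d\ge2$, $1<\alpha\le2$, and $\sigma$ is a nonzero constant; or
\item[(b)] $d=\alpha=2$, and $\sigma$ satisfies Hypotheses \ref{H1} and \ref{H2}.
\end{enumerate}
Then
\begin{equation}\label{main}
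\lim_{\eps\downarrow0}\Big(\frac{\eps^2}{\log(1/\eps)}\Big)^{\frac d{\alpha-\beta}}\log P\big(\|u\|\le\eps\big)=-\mathcal K\,\big(\sigma(0)^2T\big)^{\frac d{\alpha-\beta}}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(a)] The entropy bound gives $-\log P(\|u\|\le\eps)\le C\eps^{-(d+\alpha/2)/H}$ for additive noise, and the theorem shows that this is off by a power of $\eps$. The true rate exceeds $\eps^{-d/H}$, the entropy of a single time slice, only by a power of $\log(1/\eps)$. In contrast with the heat equation, the limit is not linear in $T$.
\item[(b)] In part (b) the Lipschitz constant need not be small and $\sigma$ need not be bounded. For example, $\sigma(v)=1+bv$ is allowed for every $b$. Hypothesis \ref{H2} is used only for the upper bound on the probability.
\item[(c)] We do not treat multiplicative noise when $d\ge3$ or $\alpha<2$. The estimates of Sections \ref{secc} and \ref{secd} are critical at $d=\alpha=2$, and they lose a power of $\eps$ when $d>\alpha$.
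\end{enumerate}
\end{remark}

We now describe the proof. The relevant frequencies have size $N\approx\eps^{-1/H}$. They carry about $N^d$ degrees of freedom, while the small ball imposes about $N^dL$ constraints, where $L=N^{\alpha/2}$. One way to meet the constraints is to lower the pointwise variance to $\eps^2/(2\log L)$ by a quadratic change of measure. The remaining exceedances can then be removed at negligible cost by the Gaussian correlation inequality. This step is in the spirit of Gluskin \cite{Gl}, and a change of measure is combined with the correlation inequality in \cite{AJM,C25} as well.

The main difficulty is to show that no strategy does better. Lemma \ref{slab} says that a Gaussian measure conditioned on many slabs must have variance at most $(1+o(1))\eps^2/(2\log L)$ across most of them, provided that their normals have small fourth moment. Dispersion supplies this fourth moment bound for waves. The lemma is proved with Eldan's stochastic localization \cite{El}. The idea of showing that the quadratic variation of the resulting martingale is nearly deterministic comes from \cite{EMZ}. The Brownian sheet bound of \cite{BNU} also rests on a lower bound for a supremum that fails only with exponentially small probability; it is proved there by a different method.

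For multiplicative noise we do not freeze the coefficient, because the error from freezing is far more likely than the small ball itself. We work under the conditioned law instead, where the noise acquires a drift. The product of this drift with $\sigma(u)-\sigma(0)$ is not small in the Cameron--Martin norm. We show that it is almost entirely non-resonant, so that its effect lies in a set of small metric entropy.

Section \ref{seckey} states Proposition \ref{prop} and deduces the theorem from it. Section \ref{secpre} contains the preliminary estimates, and Section \ref{secproof} proves the proposition. The letters $C$ and $c$ denote positive constants that do not depend on $\eps$ and may change from line to line.

\section{Key Proposition}\label{seckey}

Let $(e_n)$ be the real Fourier basis of $L^2(\T^d)$, so that $e_0=1$ and $\{e_n,e_{-n}\}=\{\sqrt2\cos2\pi n\cdot x,\sqrt2\sin2\pi n\cdot x\}$. We realize the noise as $F=\sum_n\sqrt{\lambda(n)}W_ne_n$, where $W=(W_n)$ is the canonical family of independent Brownian motions under $P$. The solution with $\sigma\equiv1$ is
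\[
Z(t,x)=\sum_nz_n(t)e_n(x),\qquad z_n(t)=\sqrt{\lambda(n)}\int_0^t\frac{\sin\omega_n(t-s)}{\omega_n}\,dW_n(s).
\]
For a symmetric set $S\subset\Z^d$, let $Z_S$ be the sum over $n\in S$. Put $a_0=c_1$ and $a_n=\lambda(n)/\omega_n^2=c_*|n|^{-p}$ for $n\ne0$, where $c_*=c_2(2\pi)^{-\alpha}$. We write $\varrho(z,z')=|t-t'|^{2/\alpha}+|x-x'|$ for $z=(t,x)$ and $z'=(t',x')$.

Define $N=N(\eps)$ and $N_1$ by
\[
N^{-2H}=\frac{H\eps^2}{\alpha\log(1/\eps)},\qquad N_1=N\log N.
\]
As $\eps\downarrow0$, for each fixed $r>0$,
\begin{equation}\label{Nasymp}
\eps^2N^{2H}\sim\alpha\log N,\qquad N(r\eps)\sim r^{-1/H}N(\eps).
\end{equation}
Let
\[
A=\frac{\pi|B_d|\Theta}{\sin\pi\gamma}\Big(\frac{c_*T}4\Big)^\gamma,\qquad
\cA=\max_{\theta\ge0}\Big(A\theta^\gamma-\frac\theta2\Big)=(1-\gamma)A^{\frac1{1-\gamma}}(2\gamma)^{\frac\gamma{1-\gamma}},
\]
and let $\theta_*$ be the maximizer. We write $\Ent(Q|P)$ for relative entropy.

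\begin{proposition}\label{prop}
\begin{enumerate}
\item[(a)] $\limsup_{\eps\downarrow0}N^{-d}\log P(\|Z\|\le\eps)\le-\cA$.
\item[(b)] For every $\eta>0$ there are laws $Q=Q_\eps$ of $W$ with the following properties for small $\eps$.
\begin{enumerate}
\item[(b1)] $\Ent(Q|P)\le(\cA+\eta)N^d$, and $Q(\|Z\|\le\eps)\to1$ as $\eps\downarrow0$.
\item[(b2)] For all $q\ge2$, $\|Z(z)\|_{L^q(Q)}\le C_qN^{-H}$ and $\|Z(z)-Z(z')\|_{L^q(Q)}\le C_q\varrho(z,z')^H$.
\item[(b3)] $Q$ is a product over the three bands $|n|\le\sqrt N$, $\sqrt N<|n|\le N_1$ and $|n|>N_1$. The first factor has relative entropy at most $CN^{d-c}$, and the last factor is that of $P$.
\end{enumerate}
\item[(c)] If $d=\alpha=2$, $\sigma(0)=1$ and Hypothesis \ref{H1} holds, then $\liminf_{\eps\downarrow0}N^{-2}\log P(\|u\|\le\eps)\ge-\cA$.
\item[(d)] If in addition Hypothesis \ref{H2} holds, then $\limsup_{\eps\downarrow0}N^{-2}\log P(\|u\|\le\eps)\le-\cA$.
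\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
Replacing $u$ by $u/\sigma(0)$, we may assume that $\sigma(0)=1$. Since $\gamma/(1-\gamma)=d/(\alpha-\beta)$, we have
\[
\cA N^d=\mathcal K\big(T\eps^{-2}\log(1/\eps)\big)^{d/(\alpha-\beta)}.
\]
Thus \eqref{main} says that $-\log P(\|u\|\le\eps)\sim\cA N^d$. Every event $\mathcal E$ satisfies
\begin{equation}\label{entineq}
Q(\mathcal E)\log\frac1{P(\mathcal E)}\le\Ent(Q|P)+\log2 .
\end{equation}
Together with (a) and (b1), this gives
\begin{equation}\label{gauss}
-\log P(\|Z\|\le\eps)\sim\cA N^d,
\end{equation}
which is part (a) of the theorem. Part (b) follows from (c) and (d).
\end{proof}

\section{Preliminaries}\label{secpre}

\subsection{Gaussian Tools}

We write $\hat f_n$ for the complex Fourier coefficients of $f$ in the space variable, and
\[
\|f\|_\cH^2=\int_0^T\sum_n\lambda(n)^{-1}|\hat f_n(t)|^2\,dt .
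\]
The Cameron--Martin unit ball of $Z$ is $\{G\varphi:\|\varphi\|_\cH\le1\}$. We use the following known facts, in which $Y$ is a continuous centered Gaussian field.

\begin{enumerate}
\item[(G1)] \emph{Anderson's inequality} \cite{An}. For every deterministic $y$, $P(\|Y+y\|\le r)\le P(\|Y\|\le r)$.
\item[(G2)] \emph{The Gaussian correlation inequality} \cite{Ro}. Closed symmetric convex sets are positively correlated under a centered Gaussian measure. In particular, conditioning on such a set does not increase the $L^q$ norm of a linear functional.
\item[(G3)] \emph{Dudley's bound.} Suppose that $Y$ is indexed by a subset of $\D$ or $\D^2$, has canonical metric at most $C|z-z'|^H$, and has variance at most $v^2\le1/4$. Then $\E\sup|Y|\le Cv\sqrt{\log(1/v)}$.
\item[(G4)] \emph{The Kuelbs--Li bound} \cite{KL}. For all $r,\rho,t>0$, the Cameron--Martin ball of $Y$ of radius $r$ can be covered by at most $e^{t^2r^2/2}/P(\|Y\|<t\rho/2)$ balls of radius $\rho$ in the supremum norm.
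\item[(G5)] \emph{F\"ollmer's drift} \cite{Fo,Le}. If $\Ent(Q|P)<\infty$, there is a predictable $f$ such that $\dot{\widetilde F}=\dot F-f$ is, under $Q$ and in the same filtration, a copy of the noise. Moreover $\E_Q\|f\|_\cH^2=2\Ent(Q|P)$. If $Q$ is a product over bands of frequencies, this identity holds for each band.
\end{enumerate}

\subsection{Estimates for the Linear Equation}

We have $\E|z_n(t)-z_n(t')|^2\le Ca_n\min(1,\omega_n^2|t-t'|^2)$ for $n\neq0$, and $z_0$ is Lipschitz in $L^2$. Since $2H<\alpha\le2$, summing over $n$ gives, for every symmetric $S$,
\begin{equation}\label{incr}
\E|Z_S(z)-Z_S(z')|^2\le C\varrho(z,z')^{2H}.
\end{equation}

Divide $[0,T]$ into $J$ equal intervals $I_j$. For $n\neq0$, let $E_n\subset L^2[0,T]$ be the span of the functions $\one_{I_j}(s)\cos\omega_ns$ and $\one_{I_j}(s)\sin\omega_ns$. Let $E_0$ be the span of the functions $\one_{I_j}(s)$ and $s\one_{I_j}(s)$. Let $x_n(t)$ be the conditional expectation of $z_n(t)$ given the integrals $\int h\,dW_n$, $h\in E_n$. If $t\in I_j$, the kernel of $z_n(t)$ agrees with an element of $E_n$ outside $I_j$. Hence
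\begin{equation}\label{proj}
\Var\big(z_n(t)-x_n(t)\big)\le Ca_n/J.
\end{equation}
We put $X_{S,J}=\sum_{n\in S}x_n(t)e_n(x)$. This field is independent of $Z-X_{S,J}$.

For a finite measure $\nu$ on $[0,T]$ of mass $|\nu|$, and a continuous centered Gaussian process $y$ with covariance operator $K^y_\nu$ on $L^2(\nu)$, let
\[
\Psi(y,\nu)=-\log\E\exp\Big(-\frac12\int y^2d\nu\Big)=\frac12\log\det(I+K_\nu^y).
\]
By dominated convergence, $\Psi(y,\nu)$ is weakly continuous in $\nu$.

\begin{lemma}\label{det}
\begin{enumerate}
\item[(i)] $\Psi(z_n,\nu)\le C\min\big(a_n|\nu|,\sqrt{a_n|\nu|}\big)$. Hence $\sum_n\Psi(z_n,\nu)\le C|\nu|^\gamma$ when $|\nu|\ge1$.
\item[(ii)] As $s\downarrow0$, $\ \sup_\nu\big\{\sum_n\Psi(z_n,\nu)-s^2|\nu|/2\big\}\le(\cA+o(1))s^{-d/H}$.
\item[(iii)] For every $\eta>0$ there are $R>1$ and a bounded probability density $\phi$ on $[0,T]$ such that, for large $N$,
\[
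\sum_{N/R\le|n|\le RN}\Psi\big(z_n,\theta_*N^p\phi(t)\,dt\big)\ge(A\theta_*^\gamma-\eta)N^d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{proj}, $K^{z_n}_\nu$ is the sum of an operator of rank at most $2J$ and a positive operator of trace at most $Ca_n|\nu|/J$. This holds for every $J$, so its $j$th eigenvalue is at most $Ca_n|\nu|j^{-2}$. This proves (i). The same argument bounds the $j$th eigenvalue of $K_\nu$ by $C|\nu|j^{-2}$, so $\Theta<\infty$ because $\gamma>1/2$.

For $n\neq0$ write $z_n(t)=\sqrt{a_n/2}\,\langle\mathbf r(\omega_nt),\xi_n(t)\rangle$, where
\[
\mathbf r(\vartheta)=(\sin\vartheta,-\cos\vartheta),\qquad\xi_n(t)=\sqrt2\int_0^t(\cos\omega_ns,\sin\omega_ns)\,dW_n(s).
\]
As $|n|\to\infty$, the Gaussian martingales $\xi_n$ converge in law to a planar Brownian motion $\mathbf B$, and their suprema have bounded fourth moments. They can therefore be coupled with $\mathbf B$ so that $\E\sup_t|\xi_n-\mathbf B|^2\to0$. Uniformly over $\nu$ with $a_n|\nu|$ bounded, it follows that
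\[
\Psi(z_n,\nu)=-\log\E e^{-Y}+o(1),\qquad Y=\frac{a_n}4\int\langle\mathbf r(\omega_nt),\mathbf B(t)\rangle^2\,\nu(dt).
\]
Define $Y'$ like $Y$, with $\mathbf r$ rotated by a right angle. Then $Y'$ has the law of $Y$, and $Y+Y'=\frac{a_n}4\int|\mathbf B|^2d\nu$. The Cauchy--Schwarz inequality gives $\E e^{-(Y+Y')/2}\le\E e^{-Y}$. Hence
\begin{equation}\label{modebound}
\Psi(z_n,\nu)\le\log\det\Big(I+\frac{a_n}4K_\nu\Big)+o(1).
\end{equation}
If $\nu/|\nu|$ has a fixed density, then $Y-Y'\to0$ in $L^1$ by the Riemann--Lebesgue lemma, and \eqref{modebound} holds with equality.

Next, $\int_0^\infty\log(1+r^{-1/\gamma})\,dr=\pi/\sin\pi\gamma$. For a probability measure $\nu_1$ on $[0,T]$ we therefore have
\begin{equation}\label{weyl}
\int_{\R^d}\log\det\Big(I+\frac{c_*\theta}4|\xi|^{-p}K_{\nu_1}\Big)d\xi=\frac{\pi|B_d|}{\sin\pi\gamma}\Big(\frac{c_*\theta}4\Big)^\gamma\Tr K_{\nu_1}^\gamma .
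\end{equation}
The supremum of the right side over $\nu_1$ is $A\theta^\gamma$.

To prove (ii), write $s=M^{-H}$ and $\nu=\theta M^p\nu_1$, so that $s^2|\nu|=\theta M^d$. By (i), only bounded $\theta$ matter. Since $p/2<d<p$, part (i) also shows that the modes outside $M/R\le|n|\le RM$ contribute at most $(CR^{-c}+o(1))M^d$. For the other modes we use \eqref{modebound}. The integrands in \eqref{weyl} are uniformly Lipschitz on $1/R\le|\xi|\le R$, so the Riemann sums converge uniformly in $\theta$ and $\nu_1$. Letting $R\to\infty$ proves (ii).

To prove (iii), take $\theta=\theta_*$ and a nearly optimal $\nu_1$ in \eqref{weyl}. Restrict the integral to $1/R\le|\xi|\le R$ with $R$ large, and approximate $\nu_1$ weakly by a bounded density $\phi$. Then use the equality case of \eqref{modebound}.
\end{proof}

The next lemma is an estimate of Strichartz type. It is where dispersion enters.

\begin{lemma}\label{four}
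Fix $R>1$ and let $S=\{n:N/R\le|n|\le RN\}$. For large $N$,
\[
\iint_{\D\times\D}\Cov\big(Z_S(z),Z_S(z')\big)^4\,dz\,dz'\le C_RN^{-8H-d-\alpha/2}\log N .
\]
\end{lemma}

\begin{proof}
The covariance equals
\[
\sum_{n\in S}\frac{a_n}2e^{2\pi in\cdot(x-x')}\Big[(t\wedge t')\cos\omega_n(t-t')-\frac{\sin\omega_n(t+t')-\sin\omega_n|t-t'|}{2\omega_n}\Big],
\]
and $a_n\le CN^{-p}$ on $S$. It is therefore enough to prove that, whenever $|b_n|\le1$,
\begin{equation}\label{L4}
\int_{-2T}^{2T}\int_{\T^d}\Big|\sum_{n\in S}b_ne^{i(2\pi n\cdot x+\omega_nt)}\Big|^4dx\,dt\le CN^{3d-\alpha/2}\log N.
\end{equation}
Majorize $\one_{[-2T,2T]}$ by an integrable function with compactly supported Fourier transform, and expand the fourth power. The left side of \eqref{L4} is then at most a constant times the number of quadruples in $S^4$ with
\[
n_1+n_2=n_3+n_4,\qquad|\omega_{n_1}+\omega_{n_2}-\omega_{n_3}-\omega_{n_4}|\le C.
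\]
Attach unit cubes to $n_1,n_2,n_3$ and rescale by $N$. This number is at most $N^{3d}V$, where $V$ is the volume of the set of $(\xi_1,\xi_2,\xi_3)$ such that $\xi_1,\xi_2,\xi_3$ and $\xi_4=\xi_1+\xi_2-\xi_3$ lie in the annulus $1/(2R)\le|\xi|\le2R$, and
\[
\Omega:=|\xi_1|^{\alpha/2}+|\xi_2|^{\alpha/2}-|\xi_3|^{\alpha/2}-|\xi_4|^{\alpha/2}\quad\text{satisfies}\quad|\Omega|\le h:=CN^{-\alpha/2}.
\]
Let $\zeta\in C_c^\infty(\R^d\setminus\{0\})$ be nonnegative and equal to $1$ on the annulus. Put $k_t(x)=\int e^{i(2\pi x\cdot\xi+t|\xi|^{\alpha/2})}\zeta(\xi)\,d\xi$. Then
\[
V\le C\int e^{-\Omega^2/(2h^2)}\prod_{i=1}^4\zeta(\xi_i)\,d\xi_1d\xi_2d\xi_3=Ch\int_\R e^{-h^2t^2/2}\|k_t\|_{L^4(\R^d)}^4\,dt .
\]
Since $d\ge2$, there is a direction orthogonal to $\xi$, and $|\xi|^{\alpha/2}$ has nonzero second derivative in that direction. A partition of unity and van der Corput's lemma \cite[Chapter VIII]{St} give $\|k_t\|_\infty\le C(1+|t|)^{-1/2}$. Also $\|k_t\|_2=\|\zeta\|_2$. Thus $\|k_t\|_4^4\le C(1+|t|)^{-1}$ and $V\le Ch\log(1/h)$, which proves \eqref{L4}.
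\end{proof}

\subsection{Noise Term Estimates}

In this subsection $d=\alpha=2$. Then $\lambda(n)\asymp(1+|n|)^{-2H}$, and $\|\cdot\|_\cH$ is equivalent to the norm of $L^2([0,T];\HH^H)$. Here $\HH^\theta$ is the $L^2$-Sobolev space of order $\theta$ on $\T^2$.

\begin{lemma}\label{conv}
Let $g$ be predictable, let $\Phi=G[g\,dF]$, and put $m_q(s)=\sup_y\|g(s,y)\|_{L^q}$ for $q\ge2$.
\begin{enumerate}
\item[(i)] $\|\Phi(t,x)\|_{L^q}^2\le C\int_0^tm_q(s)^2\,ds$.
\item[(ii)] If $\theta<H\wedge\frac12$ and $q$ is large, then $\|\Phi\|_{C^\theta(\D)}$ has $L^q$ norm at most $C\sup_sm_q(s)$.
\item[(iii)] If $\theta<H$, then $\E\sup_t\|\Phi(t)\|_{\HH^\theta}^2\le C\sup_sm_2(s)^2$.
\item[(iv)] $\sup_t\|G\varphi(t)\|_{C^{1/4}}\le C\|\varphi\|_{L^2_tL^\infty_x}$ and $\sup_t\|G\varphi(t)\|_{\HH^1}\le C\|\varphi\|_{L^2(\D)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $G_r$ is the periodization of $(2\pi)^{-1}(r^2-|y|^2)^{-1/2}\one_{|y|<r}$, which we also call $G_r$. For $\chi\ge0$ on $\R^2$, let
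\[
|||\chi|||^2=\iint\chi(y)\chi(y')|y-y'|^{-\beta}\,dy\,dy'.
\]
This is a translation invariant Hilbert norm. If $\chi$ is supported in a ball of fixed radius, the Cauchy--Schwarz inequality gives $\iint\chi(y)\chi(y')|\Lambda(y-y')|\,dy\,dy'\le C|||\chi|||^2$.

For $0\le a<H\wedge\frac12$, let $\Gamma_r(y)=\big|r^2-|y|^2\big|^{-1/2-a}\one_{|y|\le T+1}$. We claim that
\begin{equation}\label{Gamma}
|||\Gamma_r|||\le Cr^{-a}\qquad(0<r\le T).
\end{equation}
Choose $\beta'$ with $\beta\vee1<\beta'<2-2a$. For $w\le r$, the annulus $\{||y|-r|\le w\}$ has area at most $Crw$, and it meets each ball of radius $\rho$ in area at most $C\min(\rho^2,\rho w)$. Its $\beta'$-potential is therefore at most $Cw^{2-\beta'}$, and its indicator has norm at most $C(rw^{3-\beta'})^{1/2}$. Where $||y|-r|\asymp w$ we have $\Gamma_r\le C(rw)^{-1/2-a}$, so this region contributes at most $Cr^{-a}w^{1-\beta'/2-a}$. A region $|y|\asymp w\ge2r$ contributes at most $Cw^{H-2a}\le Cr^{-a}w^{H-a}$. Summing over dyadic $w$ proves \eqref{Gamma}.

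The function $\chi(\xi)=\xi^{-1/2}\one_{\xi>0}$ satisfies $|\chi(\xi)-\chi(\xi')|\le|\xi-\xi'|^a(|\xi|^{-1/2-a}+|\xi'|^{-1/2-a})$. Hence, for $r,r'\in(0,T]$ and $|x-x'|\le1$,
\begin{equation}\label{Gdiff}
|G_r(x-y)-G_{r'}(x'-y)|\le C\big(|r-r'|+|x-x'|\big)^a\big(\Gamma_r(x-y)+\Gamma_{r'}(x'-y)\big).
\end{equation}
Taking $a=0$ in \eqref{Gamma} gives $|||G_r|||\le C$. The Burkholder--Davis--Gundy and Minkowski inequalities now yield (i). With \eqref{Gamma} and \eqref{Gdiff} they also yield $\|\Phi(z)-\Phi(z')\|_{L^q}\le C|z-z'|^a\sup_sm_q(s)$, and (ii) follows from Kolmogorov's criterion.

For (iii), expand $\sin\omega_n(t-s)$ and apply Doob's inequality. This gives
\[
\E\sup_t|\hat\Phi_n(t)|^2\le C(1+|n|)^{-2}\,\E\int_0^T\sum_l\lambda(n-l)|\hat g_l(s)|^2\,ds.
\]
By H\"older's inequality, $\sum_n(1+|n|)^{2\theta-2}\lambda(n-l)$ is bounded uniformly in $l$ when $\theta<H$. This proves (iii).

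Finally, \eqref{Gdiff} also holds with $a=1/4$, and then $\|\Gamma_r\|_{L^1}\le C$. This gives the first bound in (iv). The second is immediate from the Fourier coefficients of $G_t$.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{secproof}

\subsection{Proof of Proposition \ref{prop}(a)}

The following lemma is the heart of the upper bound. It makes no reference to the wave equation.

\begin{lemma}\label{slab}
For every $\eta\in(0,1)$ there is $L_0$ with the following property. Let $(\mathcal Z,m)$ be a probability space, and let $z\mapsto v_z\in\R^M$ be measurable with $|v_z|\le1$. Suppose that
\[
\iint\langle v_z,v_{z'}\rangle^4\,m(dz)\,m(dz')\le\frac1{ML}\qquad\text{for some }L\ge L_0 .
\]
Let $a>0$, and let $g$ be a standard Gaussian vector conditioned on the event that $|\langle v_z,g\rangle|\le a$ for all $z$. Then
\[
m\Big\{z:\ \E\langle v_z,g\rangle^2>\frac{(1+\eta)a^2}{2\log L}+\eta\Big\}\le\eta .
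\]
\end{lemma}

\begin{proof}
\emph{Step 1: a martingale.} We use stochastic localization \cite{El} in its filtering form \cite{EM}. Let $B$ be an independent Brownian motion in $\R^M$. Let $g_t$ and $A_t$ be the conditional mean and covariance of $g$ given $(sg+B_s)_{s\le t}$. Then $dg_t=A_t\,d\bar B_t$ for a Brownian motion $\bar B$, and $g_t\to g$ as $t\to\infty$. By symmetry, $g_0=0$.

The conditional law has density proportional to $e^{\langle y,x\rangle-(1+t)|x|^2/2}$ on a convex set. The Brascamp--Lieb inequality \cite{BL} therefore gives $0\le A_t\le(1+t)^{-1}I$. Thus
\[
\Sigma:=\int_0^\infty A_t^2\,dt\quad\text{satisfies}\quad0\le\Sigma\le I,\qquad\E\Sigma=\Cov(g).
\]

\emph{Step 2: concentration.} Equip the symmetric matrices with the Hilbert--Schmidt inner product. We claim that for every symmetric $U$ and every $q=2^j$, $j\ge1$,
\begin{equation}\label{conc}
\|\langle\Sigma-\E\Sigma,U\rangle\|_{L^q}\le C_q\|U\|_{HS}.
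\end{equation}
The Brascamp--Lieb inequality also gives $\Var h(g)\le\E|\nabla h(g)|^2$. Applying this to powers of $h-\E h$ and using induction on $j$, we get $\|h(g)-\E h(g)\|_{L^q}\le C_q\|\nabla h(g)\|_{L^q}$. The choice $h(x)=|Ux|$ shows that $\|Ug\|_{L^q}\le C_q\|U\|_{HS}$. The choice $h(x)=\langle Ux,x\rangle$ then shows that $\langle Ug,g\rangle-\E\langle Ug,g\rangle$ obeys the same bound. By It\^o's formula,
\[
\langle Ug,g\rangle=\langle\Sigma,U\rangle+2\int_0^\infty\langle Ug_t,A_t\,d\bar B_t\rangle .
\]
The stochastic integral has quadratic variation at most $\sup_t|Ug_t|^2$. The Burkholder--Davis--Gundy and Doob inequalities now prove \eqref{conc}.

\emph{Step 3: splitting $v_zv_z^{\mathsf T}$.} Let $\mathbf S$ be the positive operator on symmetric matrices given by
\[
\mathbf SU=\int\langle U,v_zv_z^{\mathsf T}\rangle\,v_zv_z^{\mathsf T}\,m(dz).
\]
The hypothesis says that $\Tr\mathbf S^2\le1/(ML)$. Put $\delta=\eta/6$ and $\tau=L^\delta/(ML)$. Write $v_zv_z^{\mathsf T}=U_z+V_z$, where $U_z$ is the projection onto the eigenspaces of $\mathbf S$ with eigenvalue larger than $\tau$. Since $\|\Sigma-\E\Sigma\|_{HS}^2\le M$,
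\[
\int\|U_z\|_{HS}^2\,dm\le\frac{\Tr\mathbf S^2}{\tau}\le L^{-\delta},\qquad
\int\E\langle\Sigma-\E\Sigma,V_z\rangle^2\,dm\le\tau M=L^{\delta-1}.
\]
Outside a set of $m$-measure at most $2L^{-\delta/2}$, we therefore have
\[
\|U_z\|_{HS}\le L^{-\delta/4},\qquad\E\langle\Sigma-\E\Sigma,V_z\rangle^2\le L^{3\delta/2-1}.
\]
Fix such a $z$ and put $r=\E\langle v_z,g\rangle^2-\eta$. We may assume that $r>0$. Apply Markov's inequality, using \eqref{conc} with $q\ge4/\delta$ for the part $U_z$. For large $L$,
\begin{equation}\label{qv}
P\big(\langle\Sigma v_z,v_z\rangle\le r\big)\le C_q\eta^{-q}L^{-q\delta/4}+4\eta^{-2}L^{3\delta/2-1}\le L^{2\delta-1}.
\end{equation}

\emph{Step 4: conclusion.} The martingale $\langle v_z,g_t\rangle$ stays in $[-a,a]$, because it is a conditional expectation of $\langle v_z,g\rangle$. It is a time change of a standard Brownian motion $B'$, and its total quadratic variation is $\langle\Sigma v_z,v_z\rangle$. If this exceeds $r$, then $|B'_r|\le a$. So \eqref{qv} gives $P(|B'_r|>a)\le L^{2\delta-1}$. For large $L$, the Gaussian tail then forces
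\[
\frac{a^2}r\ge2(1-3\delta)\log L.
\]
Since $(1-3\delta)^{-1}\le1+\eta$, the lemma follows.
\end{proof}

Fix $\eta>0$, and take $R$ and $\phi$ from Lemma \ref{det}(iii). Let $S=\{N/R\le|n|\le RN\}$ and $\nu=\theta_*N^p\phi(t)\,dt$. Fix $J$, and let $X=X_{S,J}$. By (G1),
\[
P(\|Z\|\le\eps)\le P(\|X\|\le\eps).
\]

Write $X(z)=\langle v_z,g\rangle$, where $g$ is standard Gaussian in dimension $M\le C_RJN^d$. Then $|v_z|\le C_RN^{-H}$. The vector $v_z$ is the image of the kernel of $Z_S(z)$ under an orthogonal projection that does not depend on $z$. Since
\[
\iint\langle v_z,v_{z'}\rangle^4\,dz\,dz'=\Big\|\int v_z^{\otimes4}\,dz\Big\|^2,
\]
this projection can only decrease the integral in Lemma \ref{four}. Hence Lemma \ref{slab} applies to the vectors $v_z/(C_RN^{-H})$, with $m$ the normalized Lebesgue measure on $\D$ and $L=c_{R,J}N^{\alpha/2}/\log N$. By \eqref{Nasymp}, $\eps^2/(2\log L)\sim N^{-2H}$.

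Let $Q=P(\,\cdot\mid\|X\|\le\eps)$. The parameter in Lemma \ref{slab} is arbitrary, so $\E_QX(z)^2\le(1+o(1))N^{-2H}$ outside a set of measure $o(1)$. By (G2), $\E_QX(z)^2\le C_RN^{-2H}$ for every $z$. Since $\phi$ is bounded, the variable $Y=\frac12\iint X^2\,dx\,d\nu$ satisfies
\[
\E_QY\le(1+o(1))\,\theta_*N^d/2 .
\]
Jensen's inequality gives $\E e^{-Y}\ge P(\|X\|\le\eps)\,e^{-\E_QY}$. For positive operators, $\log\det(I+K+K')\le\log\det(I+K)+\Tr K'$. With \eqref{proj}, this gives
\[
-\log\E e^{-Y}=\sum_{n\in S}\Psi(x_n,\nu)\ge\sum_{n\in S}\Psi(z_n,\nu)-C_RN^d/J .
\]
Combining these bounds with Lemma \ref{det}(iii), we obtain
\[
\liminf_{\eps\downarrow0}-N^{-d}\log P(\|Z\|\le\eps)\ge A\theta_*^\gamma-\frac{\theta_*}2-\eta-\frac{C_R}J .
\]
Let $J\to\infty$ and then $\eta\downarrow0$.\qed

\subsection{Proof of Proposition \ref{prop}(b)}

Let $S$ be finite and symmetric, and let $s>0$. By Lemma \ref{det}(i) and weak compactness, the supremum
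\[
\psi_S(s)=\sup_\nu\Big\{\sum_{n\in S}\Psi(z_n,\nu)-\frac{s^2|\nu|}2\Big\}
\]
is attained at some $\nu$. Put $Y=\frac12\iint Z_S^2\,dx\,d\nu$, and let $\mu=\mu_{S,s}$ be the law of $(W_n)_{n\in S}$ tilted by $e^{-Y}$. It is centered Gaussian, and its covariance is smaller than that of $P$. In particular, \eqref{incr} holds under $\mu$.

Under $\mu$ the processes $z_n$ are independent, and $z_n$ and $z_{-n}$ have the same law. Hence $\E_\mu Z_S(t,x)^2=\sum_{n\in S}\E_\mu z_n(t)^2$. Differentiating at the maximizer in the directions $\delta_t$ and $\pm\nu$ gives
\begin{equation}\label{foc}
\E_\mu Z_S(z)^2\le s^2\quad(z\in\D),\qquad\E_\mu Y=\frac{s^2|\nu|}2,\qquad\Ent(\mu|P)=\psi_S(s).
\end{equation}

\emph{The low and high bands.} For $S=\{|n|\le\sqrt N\}$ we use $\mu_{S,s}$ with $s^2=N^{-2H-c}$ and $c=(d-2H)/4$. By Lemma \ref{det}(i),
\[
\psi_S(s)\le Cs^{-2}\Big(\sum_{n\in S}\sqrt{a_n}\Big)^2\le CN^{d-c}.
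\]
On $|n|>N_1$ we keep $P$, and this part of $Z$ has variance at most $CN_1^{-2H}$. By (G3) and \eqref{Nasymp}, both parts of $Z$ have expected supremum $o(\eps)$.

\emph{The middle band.} Let $S=\{\sqrt N<|n|\le N_1\}$. Fix a small $\delta>0$, and put $s=(1-\delta)^2N^{-H}$ and $\mu=\mu_{S,s}$. On this band we use the conditioned law
\[
Q'=\mu(\,\cdot\mid\mathcal C),\qquad\mathcal C=\{\|Z_S\|\le(1-\delta/2)\eps\}.
\]
Take a grid in $\D$ with time step $N_1^{-\alpha/2}$ and space step $N_1^{-1}$. By \eqref{foc} and \eqref{Nasymp}, each grid point $z$ satisfies
\[
\mu\big(|Z_S(z)|>(1-\delta)\eps\big)\le2\exp\Big(-\frac{\eps^2N^{2H}}{2(1-\delta)^2}\Big)\le N^{-(1+\delta)\alpha/2}.
\]
By (G3), the largest oscillation of $Z_S$ over a cell of the grid has mean at most $CN_1^{-H}\sqrt{\log N}=o(\eps)$. So it is at most $\delta\eps/2$ with probability at least $1/2$. Now (G2) gives
\[
\ell:=-\log\mu(\mathcal C)\le CN_1^{d+\alpha/2}N^{-(1+\delta)\alpha/2}+\log2=o(N^d).
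\]

By \eqref{foc}, $\Ent(Q'|P)=\psi_S(s)+\ell+\E_{Q'}(\E_\mu Y-Y)$. Under $\mu$ we can write $Y=\frac12\sum_ib_i\zeta_i^2$, with independent standard normal variables $\zeta_i$ and $0\le b_i\le1$. Hence $\log\E_\mu e^{t(\E_\mu Y-Y)}\le t^2\,\E_\mu Y/2$ for $t\ge0$. Jensen's inequality, optimized over $t$, yields
\[
\E_{Q'}(\E_\mu Y-Y)\le\sqrt{2\ell\,\E_\mu Y}=\sqrt{\ell s^2|\nu|}.
\]
Since $\psi_S(s)\ge0$, Lemma \ref{det}(i) implies $s^2|\nu|\le CN^d$. So the last quantity is $o(N^d)$. By Lemma \ref{det}(ii),
\[
\Ent(Q'|P)\le\big((1-\delta)^{-2d/H}\cA+o(1)\big)N^d .
\]
Let $Q$ be the product of the three laws. For small $\delta$ it satisfies (b1) and (b3). Property (b2) follows from \eqref{incr}, \eqref{foc} and (G2).\qed

\subsection{Proof of Proposition \ref{prop}(c)}\label{secc}

From now on $d=\alpha=2$ and $\sigma(0)=1$. By pathwise uniqueness up to an exit time, for small $\eps$ the event $\{\|u\|\le\eps\}$ depends only on $\sigma$ near $0$. We may therefore assume that $1/2\le\sigma\le2$.

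Take $Q$ from part (b), with drift $f$ and noise $\widetilde F$ as in (G5). We work under $Q$, where $Z=G[d\widetilde F]+Gf$. We will modify $f$ so that it steers the nonlinear equation along $Z$ at nearly the same cost.

By (b1) and (b3), the spectrum of $f$ lies in $\{|n|\le N_1\}$, and
\begin{equation}\label{fL2}
\E_Q\|f\|_\cH^2\le2(\cA+\eta)N^2,\qquad\E_Q\|f\|_{L^2(\D)}^2\le CN^{2-c}.
\end{equation}
Let $\tau$ be the first time $t$ at which $\|f\one_{[0,t]}\|_\cH=N_1$, and put $\bar f=f\one_{[0,\tau]}$. Then $Q(\tau\le T)\to0$. By the Cauchy--Schwarz inequality in $n$,
\begin{equation}\label{fsup}
\|\bar f\|_{L^2_tL^\infty_x}\le CN_1^{2-H}\le N^2 .
\end{equation}

Let $\cR$ be convolution in $x$ with a smooth probability density at scale $N^{-B}$, where $B=32/H$. Let $w$ solve
\[
w=G[\sigma(w)\,d\widetilde F]+G[\sigma(w)f^*],\qquad f^*=\frac{\bar f}{\sigma(\cR w)} .
\]
By \eqref{fsup} and Lemma \ref{conv}, Picard iteration gives a unique solution, and it is continuous. On $[0,\tau]$ we have $w=Z+\Phi+Gr$, where
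\[
\Phi=G\big[(\sigma(w)-1)\one_{[0,\tau]}\,d\widetilde F\big],\qquad r=\bar f\Big(\frac{\sigma(w)}{\sigma(\cR w)}-1\Big).
\]

\emph{Step 1: $w$ stays in the ball.} Fix a large $q$. By Lemma \ref{conv}(ii) and (iv), $\sup_t\|w(t)\|_{C^{H/4}}$ has $L^q$ norm at most $CN^2$. Hence $\|w-\cR w\|$ has $L^q$ norm at most $CN^{-6}$. By \eqref{fsup} and Lemma \ref{conv}(iv),
\begin{equation}\label{Gr}
\Big\|\,\|Gr\|+\sup_t\|Gr(t)\|_{\HH^1}\Big\|_{L^q}\le CN^{-4}.
\end{equation}
Let $m(t)=\sup_x\|w(t,x)\one_{t\le\tau}\|_{L^q}$. Since $|\sigma(w)-1|\le C|w|$, property (b2), Lemma \ref{conv}(i) and \eqref{Gr} give
\[
m(t)^2\le CN^{-2H}+C\int_0^tm(s)^2\,ds.
\]
Thus $m(t)\le CN^{-H}$. By Lemma \ref{conv}(ii) and (iii),
\begin{equation}\label{Phi}
\E_Q\|\Phi\|_{C^\theta}\le CN^{-H}\quad(\theta<H\wedge\tfrac12),\qquad
\E_Q\sup_t\|\Phi(t)\|_{\HH^\theta}\le CN^{-H}\quad(\theta<H).
\end{equation}
Since $N^{-H}=o(\eps)$, we conclude that $Q\big(\tau>T,\ \|w\|\le(1+\eta)\eps\big)\to1$.

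\emph{Step 2: the extra cost is small.} Work on the event just considered. Then $f^*-\bar f=\bar f\chi$, where $\chi=1/\sigma(\cR w)-1$ satisfies $|\chi|\le C\eps$ and
\[
|\chi(t,x)-\chi(t,x')|\le C|\cR w(t,x)-\cR w(t,x')|.
\]
The Gagliardo form of the $\HH^H$ norm gives
\[
\|f^*-\bar f\|_\cH\le C\eps\|\bar f\|_\cH+C\big([Z]+[\Phi]+[Gr]\big),
\]
where
\[
[y]^2=\int_0^T\!\!\iint|\bar f(t,x)|^2\,\frac{|\cR y(t,x)-\cR y(t,x')|^2}{|x-x'|^{2+2H}}\,dx\,dx'\,dt .
\]
For small $\delta>0$, the operator $\cR$ maps $C^{H-\delta}$ to $C^{H+\delta}$, and $\HH^{H-\delta}$ to $\HH^H$, with norm at most $CN^{2B\delta}$. Therefore
\[
[y]\le CN^{2B\delta}\min\Big\{\|\bar f\|_{L^2(\D)}\sup_t\|y(t)\|_{C^{H-\delta}},\ \ \|\bar f\|_{L^2_tL^\infty_x}\sup_t\|y(t)\|_{\HH^{H-\delta}}\Big\}.
\]
In each of the following cases the minimum is $O(N^{1-c})$ in probability, with $c>0$ independent of $\delta$.
\begin{itemize}
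\item For $y=Z$, use the first term, together with \eqref{fL2}, (b2) and Kolmogorov's criterion.
\item For $y=\Phi$ and $H\le1/2$, use the first term, together with \eqref{fL2} and \eqref{Phi}.
\item For $y=\Phi$ and $H>1/2$, use the second term. By \eqref{fsup} and \eqref{Phi} it is $O(N_1^{2-H}N^{-H})$, and $2-2H<1$.
\item For $y=Gr$, use the second term, together with \eqref{fsup} and \eqref{Gr}.
\end{itemize}
Taking $\delta$ small, we find $c'>0$ such that $Q(\|f^*-\bar f\|_\cH<N^{1-c'})\to1$.

\emph{Step 3: change of measure.} Let $\tau'$ be the first time $t$ at which $\|(f^*-\bar f)\one_{[0,t]}\|_\cH=N^{1-c'}$. The drift $f'=f^*\one_{[0,\tau']}$ is bounded in $\cH$. By Girsanov's theorem there is a measure $P'\sim Q$ under which $\dot{\widetilde F}+f'$ is a copy of the noise. By \eqref{fL2},
\[
\Ent(Q|P')=\tfrac12\E_Q\|f'\|_\cH^2\le(\cA+\eta+o(1))N^2 .
\]
Let $u'$ be the solution of \eqref{SWE} driven by $\dot{\widetilde F}+f'$. Under $P'$ it has the law of $u$. By pathwise uniqueness, $u'=w$ on $[0,\tau']$. Steps 1 and 2 show that $Q(\|u'\|\le(1+\eta)\eps)\to1$. By \eqref{entineq},
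\[
-\log P\big(\|u\|\le(1+\eta)\eps\big)\le(\cA+\eta+o(1))N^2 .
\]
Using \eqref{Nasymp} and letting $\eta\downarrow0$ completes the proof.\qed

\subsection{Proof of Proposition \ref{prop}(d)}\label{secd}

We still assume that $1/2\le\sigma\le2$. We write $x\lessapprox y$ for $x\le C(\log N)^Cy$. Note that $N^{-1}\le N^{-H}\le\eps\le CN^{-H}\sqrt{\log N}$ for small $\eps$. Put
\[
k=(\log N)^{2/H},\qquad N_0=N/k,\qquad S=\{N_0\le|n|\le N_1\},\qquad J=\lceil\eps^{-1/6}\rceil .
\]
For $\varphi$ with spectrum in $S$, let $\Pi\varphi$ be obtained by projecting each $\hat\varphi_n$ orthogonally onto the complex span of $E_n$. Define the size of the resonant part of $\varphi$ by
\[
\rho(\varphi)=\sum_{n\in S}\sum_{j=1}^J\sum_\pm\frac1{\omega_n}\Big|\int_{I_j}e^{\pm i\omega_ns}\hat\varphi_n(s)\,ds\Big| .
\]
Call a family of deterministic sets $\mathcal N_\eps\subset C(\D)$ \emph{negligible} if, for every $\eta>0$, the set $\mathcal N_\eps$ can be covered by $e^{o(N^2)}$ balls of radius $\eta\eps$. A finite sum of negligible families is negligible.

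\begin{lemma}\label{negl}
For any fixed choice of the constants, the following families are negligible. In (iii) and (iv), $\varphi$ has spectrum in $S$.
\begin{enumerate}
\item[(i)] $\{y:\|y\|_{C^\theta(\D)}\le C\eps\}$, where $\theta>0$.
\item[(ii)] $\{G\varphi:\|\varphi\|_\cH\le CN/\sqrt{\log N}\}$.
\item[(iii)] $\{G(\varphi-\Pi\varphi):\|\varphi\|_\cH\lessapprox N\}$.
\item[(iv)] $\{G\Pi\varphi:\rho(\varphi)\lessapprox\eps NJ^{-1/2}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Arzel\`a--Ascoli theorem.

For (ii), apply (G4) to $Z$ with $t$ fixed. By \eqref{gauss}, the logarithm of the covering number is at most $o(N^2)+C(t\eta)^{-2/H}N^2$. Now let $t\to\infty$.

The set in (iii) is contained in a Cameron--Martin ball of radius $\lessapprox N$ for the field $Y=Z_S-X_{S,J}$. By \eqref{proj} and (G3), $\E\|Y\|\lessapprox\eps J^{-1/2}$. Apply (G4) with $t=J^{-1/4}$. Then $P(\|Y\|<t\eta\eps/2)\ge1/2$, and the exponent is $\lessapprox N^2J^{-1/2}$.

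For (iv), note that $\omega_n|I_j|\to\infty$ uniformly on $S$. So the Gram matrix of the pair $\one_{I_j}e^{\pm i\omega_ns}$ is $|I_j|(I+o(1))$. It follows that $G\Pi\varphi$ lies in $C\rho(\varphi)$ times the absolutely convex hull of the real and imaginary parts of the functions
\[
\omega_n|I_j|^{-1}\,G\big(\one_{I_j}(s)e^{\pm i\omega_ns}e^{2\pi in\cdot y}\big),\qquad n\in S,\quad j\le J .
\]
There are at most $N^3$ of these. They are bounded by $1$, and their Lipschitz constants are at most $N^2$.

We use Maurey's empirical method \cite{Pi}. Given an element of the hull, sample $M=\lceil N^2J^{-1/2}\rceil$ of the signed functions, or zero, independently according to its weights. By Hoeffding's inequality and a union bound over a grid of mesh $N^{-4}$, some sample average is within $C\sqrt{\log N/M}$ of the element in the supremum norm. Thus the set in (iv) is covered by $N^{CM}=e^{o(N^2)}$ balls of radius $\lessapprox\eps J^{-1/4}$.
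\end{proof}

Let $\mathcal E=\{\|u\|\le\eps\}$ and $Q=P(\,\cdot\mid\mathcal E)$. Take $f$ and $\widetilde F$ from (G5). By part (c),
\[
\E_Q\|f\|_\cH^2=-2\log P(\mathcal E)\le CN^2.
\]
Put $g=\sigma(u)-1$. Almost surely under $Q$ we have $\|u\|\le\eps$, $\|g\|\le C\eps$ and $\|g-bu\|\le C\eps^{1+\kappa}$, as well as
\begin{equation}\label{uZ}
u=G[\sigma(u)\,d\widetilde F]+G[\sigma(u)f],\qquad Z=u-G[g\,d\widetilde F]-G[gf].
\end{equation}

\emph{Step 1: a good event.} Let $S'=\{N_0/2\le|l|\le2N_1\}$. For $l\in S'$, write $\hat u_l(s)=\sum_\pm e^{\pm i\omega_ls}A_l^\pm(s)$, where
\[
A_l^\pm(s)=\pm\frac1{2i\omega_l}\int_0^se^{\mp i\omega_lr}\Big(dM_l(r)+\widehat{(\sigma(u)f)}_l(r)\,dr\Big)
\]
and the martingale $M_l$ is the $l$th Fourier coefficient of $\int\sigma(u)\,d\widetilde F$. Using $\sigma(u)f=f+gf$ in the second line, we have
\begin{gather*}
\sum_{l\in S'}\frac{d\langle M_l,\overline M_l\rangle}{dr}=\sum_{l\in S'}\sum_j\lambda(l-j)\big|\widehat{\sigma(u)}_j\big|^2\le CN_1^{2-2H}\lessapprox\eps^2N^2,\\
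\E_Q\sum_{l\in S'}\int_0^T\big|\widehat{(\sigma(u)f)}_l\big|^2dr\le C(N_0^{-2H}+\eps^2)N^2\lessapprox\eps^2N^2 .
\end{gather*}
Let $\bar A_l^\pm$ be the step function that equals, on each $I_j$, the value of $A_l^\pm$ at the left endpoint of $I_j$. By Doob's inequality and the It\^o isometry, the two bounds
\begin{equation}\label{amp}
\sum_{l\in S'}\sup_s|A_l^\pm(s)|^2\lessapprox\eps^2,\qquad\sum_{l\in S'}\|A_l^\pm-\bar A_l^\pm\|_{L^2[0,T]}^2\lessapprox\frac{\eps^2}J
\end{equation}
hold in expectation. By Markov's inequality and Lemma \ref{conv}(ii), there is an event $\Omega_0\subset\mathcal E$ with $Q(\Omega_0)\ge1/2$ on which \eqref{amp} holds and
\begin{equation}\label{good}
\|f\|_\cH\le CN,\qquad\|G[g\,d\widetilde F]\|_{C^{H/4}}\le C\eps,\qquad\|G[\sigma(u)\,d\widetilde F]\|\le C .
\end{equation}
All constants here are deterministic. In Steps 2 to 4 we argue pathwise on $\Omega_0$.

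\emph{Step 2: reduction to a potential term.} Let $\cP$ be the Fourier multiplier $\prod_{i=1}^2(1-2|n_i|/N_1)_+$. It is convolution with a probability kernel, so $\|\cP u\|\le\eps$. Let $f_{\le k}$ be the part of $f$ with frequencies $|m|\le k$. Let $\varphi$ be the part of $b\,\cP(uf_{\le k})$ with frequencies in $S$. Then $\|\varphi\|_\cH\le CN_1^H\eps N\lessapprox N$.

The remainder $\varphi'=\cP(gf)-\varphi$ is the sum of $\cP((g-bu)f)$, of $b\,\cP(u(f-f_{\le k}))$, and of the part of $b\,\cP(uf_{\le k})$ with frequencies below $N_0$. Since $\|f-f_{\le k}\|_{L^2(\D)}\le Ck^{-H}N$, we get
\[
\|\varphi'\|_\cH\le CN_1^H\big(\eps^{1+\kappa}+\eps k^{-H}\big)N+CN_0^H\eps N\le CN/\sqrt{\log N}.
\]
By \eqref{uZ},
\begin{equation}\label{decomp}
\cP Z=\cP u-\cP G[g\,d\widetilde F]-G\varphi'-G(\varphi-\Pi\varphi)-G\Pi\varphi .
\end{equation}
The second, third and fourth terms on the right belong to the sets (i), (ii) and (iii) of Lemma \ref{negl}. It remains to bound $\rho(\varphi)$.

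\emph{Step 3: the low modes of the drift oscillate in time.} Fix $|m|\le k$. Let $U(t)=\int_0^t\hat f_m(s)\,ds$, and let $y$ be the $m$th Fourier coefficient of $Gf$. By \eqref{uZ},
\[
Gf=u-G[\sigma(u)\,d\widetilde F]-G[gf].
\]
So \eqref{good} gives $|y|\le\eps+C+C\|gf\|_{L^2(\D)}\le C\eps N$. Since $y''+\omega_m^2y=\hat f_m$ with zero initial data,
\[
\Big|\int_0^tU(s)\,ds\Big|=\Big|y(t)+\omega_m^2\int_0^t\!\!\int_0^sy(r)\,dr\,ds\Big|\lessapprox\eps N .
\]
Also $|U(t)-U(t')|\le CN|t-t'|^{1/2}$. Averaging $U$ over an interval of length $\eps^{2/3}$ gives $\sup|U|\lessapprox\eps^{1/3}N$. An integration by parts now shows that
\begin{equation}\label{slow}
\Big|\int_{I_j}e^{i\vartheta s}\hat f_m(s)\,ds\Big|\lessapprox\eps^{1/3}N\qquad\text{whenever }|\vartheta|\le2\pi k .
\end{equation}

\emph{Step 4: the resonant part.} For $n\in S$, the coefficient $\hat\varphi_n$ is a bounded constant times
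\[
\sum_{|m|\le k}\sum_\pm\hat f_m(s)\,e^{\pm i\omega_{n-m}s}A_{n-m}^\pm(s).
\]
First replace $A$ by $\bar A$. By the Cauchy--Schwarz inequality and \eqref{amp}, this changes $\rho(\varphi)$ by at most
\[
\frac C{N_0}\sum_{|m|\le k}\|\hat f_m\|_{L^2[0,T]}\sum_{n\in S}\sum_\pm\|A^\pm_{n-m}-\bar A^\pm_{n-m}\|_{L^2[0,T]}\lessapprox\frac1N\cdot N\cdot N\eps J^{-1/2}=\eps NJ^{-1/2}.
\]
By the Cauchy--Schwarz inequality and \eqref{amp} again, the sum with $\bar A$ in place of $A$ is $\lessapprox N^{-1}J\eps\,\Xi$, where
\[
\Xi^2=\max\sum_{n\in S}\Big|\int_{I_j}e^{i(\pm\omega_n\pm\omega_{n-m})s}\hat f_m(s)\,ds\Big|^2 .
\]
The maximum is over $j$, over $|m|\le k$, and over the two signs, chosen independently.

If the signs are opposite, then $|\omega_n-\omega_{n-m}|\le2\pi k$, and \eqref{slow} shows that the sum is $\lessapprox N^2(\eps^{1/3}N)^2$.

Suppose that the signs are equal. Each unit interval contains $\omega_n+\omega_{n-m}=4\pi|n|+O(k)$ for at most $CkN_1$ values of $n\in S$. For $h\in L^2[0,T]$, the one-dimensional Sobolev inequality and Plancherel's theorem give
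\[
\sum_{l\in\Z}\ \sup_{l\le\vartheta\le l+1}\Big|\int_0^Te^{i\vartheta s}h(s)\,ds\Big|^2\le C\|h\|_{L^2}^2 .
\]
Taking $h=\one_{I_j}\hat f_m$ shows that the sum is $\lessapprox N\cdot N^2$.

Since $N^{-1/2}\le\eps^{1/3}$, both cases give $\Xi\lessapprox\eps^{1/3}N^2$. As $J\eps^{1/3}\le CJ^{-1}$, we conclude that
\[
\rho(\varphi)\lessapprox\eps NJ^{-1/2}+\eps NJ\eps^{1/3}\lessapprox\eps NJ^{-1/2}.
\]
So the last term of \eqref{decomp} belongs to the set (iv) of Lemma \ref{negl}.

\emph{Step 5: conclusion.} We have shown that on $\Omega_0$ the field $\cP Z$ is within distance $\eps$ of a negligible set. Fix $\eta>0$, and cover that set by $e^{o(N^2)}$ balls of radius $\eta\eps$. Returning to the measure $P$, a union bound and (G1) give
\[
P(\mathcal E)\le2P(\Omega_0)\le e^{o(N^2)}P\big(\|\cP Z\|\le(1+\eta)\eps\big).
\]
The field $Z-\cP Z$ has variance at most $C\sum_na_n\min(1,|n|^2/N_1^2)\le CN_1^{-2H}$. By (G3), $P(\|Z-\cP Z\|\le\eta\eps)\ge1/2$ for small $\eps$. By (G2),
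\[
P(\mathcal E)\le e^{o(N^2)}P\big(\|Z\|\le(1+2\eta)\eps\big).
\]
Now apply part (a) and \eqref{Nasymp}, and let $\eta\downarrow0$. This completes the proof of Proposition \ref{prop}.\qed

\end{document}
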